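\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\kk}{\mathbf k}
\newcommand{\xx}{\mathbf x}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\title{Markov's theorem for generalized Markov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Gyoda attached a discrete subset of the Lagrange and Markov spectra to the equation
\[
x^2+y^2+z^2+k_1yz+k_2zx+k_3xy=Kxyz
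\]
with $K=3+k_1+k_2+k_3$, and asked for a characterization of this set extending Markov's theorem. We give one. The set consists of all Markov values below $K$ of the continued fractions that obey an explicit mirror rule, and the rule is empty when $k_1=k_2=k_3=0$. We also remove the restriction on $K$: for every primitive solution of every such equation, the realization theorem and its converse hold above an explicit level $w$. Finally, we show that $w$ cannot be lowered in general, and that no finite-state condition satisfied by the realizing sequences can replace the mirror rule.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}
Let $Q$ be a real binary quadratic form of discriminant $D>0$, let $\alpha$ be irrational, and let $\mathbf a=(a_r)_{r\in\ZZ}$ be a sequence of positive integers. Put
\begin{gather*}
\MM(Q)=\sup_{\xx\in\ZZ^2\setminus\{0\}}\frac{\sqrt D}{|Q(\xx)|},\qquad
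\LL(\alpha)=\limsup_{q\to\infty}\frac1{q\|q\alpha\|},\\
L(\mathbf a)=\sup_{r\in\ZZ}\bigl([a_r;a_{r+1},\dots]+[0;a_{r-1},a_{r-2},\dots]\bigr).
\end{gather*}
The numbers $\MM(Q)$ form the Markov spectrum $\MM$, as do the numbers $L(\mathbf a)$. The numbers $\LL(\alpha)$ form the Lagrange spectrum $\LL\subset\MM$. Both spectra begin at $\sqrt5$, and $\LL(\alpha)=\MM(Q)$ when $\alpha$ is an irrational root of a rational form $Q$; see \cite{CF}. By Markov's theorem \cite{Mar}, the part of either spectrum below $3$ consists of the numbers $\sqrt{9n^2-4}/n$, where $n$ occurs in a positive integer solution of $x^2+y^2+z^2=3xyz$.

For $\kk=(k_1,k_2,k_3)\in\ZZ_{\ge0}^3$ and $K\in\ZZ_{>0}$, consider the equation
\begin{equation}\label{eq:GM}
x^2+y^2+z^2+k_1yz+k_2zx+k_3xy=Kxyz.
\end{equation}
A solution always means a solution in positive integers. Each solution $(n_1,n_2,n_3)$ gives three numbers
\begin{equation}\label{eq:value}
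\frac{\sqrt{(Kn_i-k_i)^2-4}}{n_i}\qquad(i=1,2,3).
\end{equation}
They are smaller than $K$ and can accumulate only at $K$. When $K=3+k_1+k_2+k_3$, the set of all these numbers is the \emph{generalized discrete Markov spectrum} $\MM_\kk$.

\begin{theorem}[Gyoda {\cite[Theorem 1.2]{G1}}]\label{thm:gyoda}
Every element of $\MM_\kk$ is the Lagrange constant of a quadratic irrational and the Markov constant of the associated form.
\end{theorem}

This extends one inclusion in Markov's theorem. Question 1.3 of \cite{G1} asks for a characterization of $\MM_\kk$ extending the whole theorem. Theorem \ref{thm:gyoda} has since been presented in detail in \cite{G2} and applied in \cite{G3}, but we know of no earlier answer to the question.

\subsection{Main Results}
Our answer can be stated with continued fractions alone. We identify the signs $\pm$ with $\pm1$, and we read the subscript of $k_i$ modulo $3$.

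\begin{definition}\label{def:seq}
A sequence $\mathbf a$ is \emph{$\kk$-tame} if it is the sequence of run lengths of a bi-infinite word in $+,-$ that factors as
\[
\cdots\epsilon_{-1}B_{-1}\,\epsilon_0B_0\,\epsilon_1B_1\cdots
\]
with the following properties.
\begin{enumerate}
\item Each $\epsilon_j$ is one letter, and $B_j$ consists of $k_{i_j}$ copies of a letter $\delta_j$, where $i_j\equiv i_{j-1}+\epsilon_j\pmod 3$.
\item (\emph{Mirror rule}) Let $B_j$ be nonempty. Compare the $r$-th letter before $B_j$ with the $r$-th letter after $B_j$ for $r=1,2,\dots$. At the first $r$ where they agree, if there is one, they equal $\delta_j$.
\end{enumerate}
\end{definition}

\begin{theorem}[Theorem \ref{thm:seq}]\label{main1}
For every $\kk\in\ZZ_{\ge0}^3$,
\[
\MM_\kk=\{L(\mathbf a)\mid \mathbf a\text{ is $\kk$-tame and }L(\mathbf a)<3+k_1+k_2+k_3\}.
\]
\end{theorem}

For $\kk=0$ every sequence is tame, and this is Markov's theorem.

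Theorem \ref{main1} comes from a result in which $K$ is arbitrary. A solution is \emph{primitive} if its entries have no common factor. A \emph{mutation} replaces one entry by the other root of \eqref{eq:GM} in that variable. Fix a primitive solution $(n_1,n_2,n_3)$, let $\OO$ be its orbit under mutations, and let $\MM_\OO$ be the set of numbers \eqref{eq:value} coming from $\OO$.

In Section \ref{sec:rows} we write down matrices $X_1,X_2,X_3\in SL(2,\ZZ)$, where $X_i$ has trace $k_i$ and lower-left entry $n_i$. Let $\Gamma\subset PSL(2,\ZZ)$ be the group they generate, let $\Lambda$ be its limit set, and let $\XX$ be the set of their $\Gamma$-conjugates. For $X=\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]$ put
\[
F_X=rx^2+(s-p)xy-qy^2.
\]
For forms $Q,F$ with coefficients $(a,b,c)$ and $(a',b',c')$, put $\langle Q,F\rangle=bb'-2ac'-2a'c$.

\begin{definition}
A form $Q$ of discriminant $D>0$ is \emph{tame} if its roots lie in $\Lambda$ and
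\begin{equation}\label{eq:tame}
|\langle Q,F_X\rangle|\ge\tr(X)\sqrt D
\end{equation}
for every $X\in\XX$. An irrational number $\alpha$ is \emph{tame} if $y(x-\alpha y)$ is tame.
\end{definition}

The \emph{level} of $\OO$ is $w=\max\{w_1,w_2,w_3\}$, where
\[
w_i=\begin{cases}
0&\text{if }k_i\le1,\\
\text{the gcd of the coefficients of }F_{X_i}&\text{if }k_i=2,\\
(k_i-2)/c_i&\text{if }k_i\ge3,
\end{cases}
\]
and $c_i$ is the least positive value of $-F_{X_i}$ on $\ZZ^2$. One always has $w_i\le n_i$ (Lemma \ref{lem:level}).

\begin{theorem}[Theorem \ref{thm:general}]\label{main2}
Let $\kk$, $K$ and the primitive solution be arbitrary. Every $\lambda\in\MM_\OO$ with $\lambda\ge w$ is the Lagrange constant of a quadratic irrational and the Markov constant of the associated form. Moreover,
\[
\MM_\OO\cap(w,K)=\{\MM(Q)\mid Q\text{ tame}\}\cap(w,K)=\{\LL(\alpha)\mid\alpha\text{ tame}\}\cap(w,K),
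\]
and every tame $\alpha$ with $w<\LL(\alpha)<K$ is $\Gamma$-equivalent to a root of one of these forms.
\end{theorem}

Theorem \ref{thm:gyoda} is the first assertion for the solution $(1,1,1)$, where $w\le1$. We do not use it in the proof. Other solutions give infinitely many values in $(3,4)$ that lie in no $\MM_\kk$, and infinitely many equations whose values accumulate at $4$ inside $\LL$ (Examples \ref{ex:new} and \ref{ex:fib}).

One would like to dispense with the level and to replace the mirror rule by a local condition. Neither is possible.

\begin{theorem}[Proposition \ref{prop:sharp}, Theorem \ref{thm:sofic}]\label{main3}
The following statements hold.
\begin{enumerate}
\item For all integers $K,m\ge3$ there are $\kk$ and an orbit of level $m$ whose forms have Markov constants tending to $\max\{K,m\}$. The inclusion $\MM_\OO\subset\MM$ is false in general.
\item Let $\kk\ne0$ and $K=3+k_1+k_2+k_3$. If a sofic shift $\Sigma$ contains all periodic $\kk$-tame sequences with $L<K$, then $L(\Sigma)$ has an accumulation point below $K$. In particular, $L(\Sigma)\cap(0,K)\ne\MM_\kk$.
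\end{enumerate}
\end{theorem}

For $\lambda<w$ we prove that the corresponding Markov constant lies in $[\lambda,w]$, but we do not determine it.

Several ideas used below are due to others. The link between Markov's theorem and simple geodesics goes back to Cohn \cite{Cohn}, and it was extended to other Fuchsian groups by Schmidt \cite{Sch} and Haas \cite{Haas}. Inequality \eqref{eq:tame} forbids a geodesic to loop around a cone point, cusp or hole. The idea of detecting non-simple closed geodesics by loops around punctures and holes is due to Beardon, Lehner and Sheingorn \cite{BLS}, whose paper is the closest geometric precedent. Our matrices are a normalization of the Markov-monodromy matrices of \cite{GMS,BG}, and orbifolds are also used in \cite{G3}. The limits in Lemma \ref{lem:fan} are the ends of McShane's gaps \cite{McS}. The descent and the isolation argument in Section \ref{sec:general} are modelled on the classical proof in \cite[Chapter II]{Cas}.

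\subsection{Organization}
Section \ref{sec:rows} constructs the matrices and their group, and Section \ref{sec:tame} studies tame forms. Theorem \ref{main2} is proved in Section \ref{sec:general}, and Theorem \ref{main1} is deduced from it in Section \ref{sec:seq}. Section \ref{sec:sharp} contains the examples and the proof of Theorem \ref{main3}.

\section{Rows of Matrices and Their Group}\label{sec:rows}

\subsection{Rows and Mutations}
Put $T=\left[\begin{smallmatrix}1&K\\0&1\end{smallmatrix}\right]$ and $e=(1,0)^{\mathsf T}$. Identities between products of matrices are understood up to sign. The geodesic of the upper half-plane $\HH$ with endpoints $a,b$ is written $\gamma(a,b)$. For real $n>0$ and $u\le v$, set
\[
X=X(n;u,v)=\begin{bmatrix}nv&-nuv-1/n\\ n&-nu\end{bmatrix}.
\]
This matrix has determinant $1$ and trace $n(v-u)$, and
\begin{equation}\label{eq:X}
Xz=v-\frac1{n^2(z-u)},\qquad F_X=n(x-uy)(x-vy)+\frac{y^2}n.
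\end{equation}
We write $n(X),u(X),v(X)$ for its parameters.

\begin{definition}
A \emph{row} is a sequence $X_j=X(n_j;u_j,v_j)$, $j\in\ZZ$, such that
\[
X_{j+3}=TX_jT^{-1},\qquad u_{j+1}-v_j=\frac{n_{j+2}}{n_jn_{j+1}}.
\]
\end{definition}

Adding the lengths of the six intervals between $u_1$ and $u_4=u_1+K$ shows that $(n_1,n_2,n_3)$ satisfies \eqref{eq:GM} with $k_j=\tr X_j$. Conversely, every solution gives a row, unique up to translation. Let $\Delta_j$ be the ideal triangle with vertices $v_{j-1},u_j,\infty$.

\begin{lemma}\label{lem:row}
Rows have the following properties.
\begin{enumerate}
\item $X_j$ maps $(v_{j-1},u_j,\infty)$ to $(u_{j+1},\infty,v_j)$, and $X_{j+2}X_{j+1}X_j=T$.
\item Let $Y=X_1^{-1}TX_0^{-1}=X_1^{-1}X_2X_1$. Then $\dots,X_0,Y,X_1,X_3,TYT^{-1},X_4,\dots$ is a row, and $n(Y)$ is obtained from $n_2$ by mutation.
\item A primitive solution has a row in $SL(2,\ZZ)$.
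\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from \eqref{eq:X} and $n_{j-1}=n_{j+2}$. Applying it three times shows that the product agrees with $T$ on the vertices of $\Delta_j$.

(2) Put $\kappa=\tr X_2$ and
\[
n'=\frac{n_0^2+\kappa n_0n_1+n_1^2}{n_2},\qquad u'=v_0+\frac{n_1}{n_0n'},\qquad v'=u_1-\frac{n_0}{n_1n'}.
\]
Then $n'(v'-u')=\kappa$ and
\[
u_3-v_1=\frac{n_0}{n_1n_2}+\frac\kappa{n_2}+\frac{n_1}{n_2n_0}=\frac{n'}{n_1n_0}.
\]
So we get a row with $X(n';u',v')$ in the place of $Y$. By (1), this matrix is $Y$.

(3) By \eqref{eq:GM}, a prime dividing two entries divides the third. Hence there are integers $p,q$ with $qn_1-pn_2=n_3$. Take the row with $v_1=p/n_1$ and $u_2=q/n_2$. Reducing \eqref{eq:GM} modulo $n_1$ and $n_2$ gives
\[
n_1\mid p^2-k_1p+1,\qquad n_2\mid q^2+k_2q+1.
\]
Thus $X_1$ and $X_2$ are integral, and so are all $X_j$ by (1).
\end{proof}

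We fix an integral row for the given solution and call it the \emph{initial row}. It defines $\Gamma=\langle X_1,X_2,X_3\rangle$. From now on, a row means one obtained from the initial row by repeating the operation in (2) at arbitrary places. Any three consecutive members of a row generate $\Gamma$.

A member of a row is called \emph{simple}, and two consecutive members $(X,X')$ form an \emph{adjacent pair}. The matrix $Y=X'^{-1}TX^{-1}$ is the \emph{mediant} of this pair. Both $(X,Y)$ and $(Y,X')$ are adjacent.

\begin{lemma}\label{lem:group}
For any row, the following statements hold.
\begin{enumerate}
\item $\Gamma=\langle X_1\rangle*\langle X_2\rangle*\langle X_3\rangle$. The quotient $\Gamma\backslash\HH$ is a sphere with the cusp $\infty$ and, for each $j=1,2,3$, a cone point of order $2$, a cone point of order $3$, another cusp, or a funnel, according as $\tr X_j$ is $0$, $1$, $2$, or larger.
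\item If $\tr X_j>0$, let $R_j$ be the convex region whose sides are the geodesics $X_j^m\gamma(u_j,\infty)$, $m\in\ZZ$. The $\Gamma$-translates of $\Delta_1$ and of these regions tile $\HH$.
\item Every $F_X$ with $X\in\XX$ is nonnegative on $\Lambda$ and positive on $\Gamma\infty$. At each rational point outside $\Gamma\infty$, some such $F_X$ is nonpositive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_j=X(n;u,v)$ have trace $k>0$, and put $c=(u+v)/2$. Then $X_j$ maps $\gamma(u,u+2/(nk))$ to $\gamma(\infty,c)$. These two geodesics meet at the fixed point of $X_j$ if $k=1$, share the endpoint $c$ if $k=2$, and have disjoint closures if $k\ge3$. Let $M_j$ be the region bounded by them and by $\gamma(u,\infty)$. For $k=1$ its angle at the fixed point is $2\pi/3$. If $k=0$, let $M_j$ be the geodesic $\gamma(u,\infty)$, which $X_j$ folds in half.

By Lemma \ref{lem:row} (1), the pieces $M_1$, $X_1^{-1}M_2$ and $X_1^{-1}X_2^{-1}M_3$ are attached to the three sides of $\Delta_1$. The side pairings of the resulting polygon generate $\Gamma$. The vertices of $\Delta_1$ form a single cycle, whose transformation is $T$. Poincar\'e's polygon theorem \cite[\S9.8]{Bea} gives (1) and (2), since $R_j=\bigcup_mX_j^mM_j$.

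It follows that the complementary intervals of $\Lambda$ are the sets $\{F_X<0\}$ with $X\in\XX$ hyperbolic. Likewise, the parabolic points outside $\Gamma\infty$ are exactly the zeros of the forms $F_X$ with $X\in\XX$ parabolic. A limit point of a finitely generated Fuchsian group is parabolic or is a point of approximation \cite[\S10.2]{Bea}. A rational point is not a point of approximation, even for $PSL(2,\ZZ)$. This proves (3).
\end{proof}

Each simple matrix is therefore conjugate to exactly one of the initial $X_1,X_2,X_3$. We call that index its \emph{type}.

\subsection{Fans and Chains}
Let $X=X_0=X(n;u,v)$ be a member of a row, and put
\[
A_X=TX^{-1}=X_2X_1=X(n;v,u+K).
\]
Its trace is
\[
t=Kn-\tr X=n(u_3-v_0)>\frac{n_2}{n_1}+\frac{n_1}{n_2}\ge2.
\]
Write $t=\mu+\mu^{-1}$ with $\mu>1$. The repelling and attracting fixed points of $A_X$ are, respectively,
\begin{equation}\label{eq:fixed}
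\beta_X=v+\frac1{n\mu},\qquad\alpha_X=v+\frac\mu n=u+K-\frac1{n\mu}.
\end{equation}
They are conjugate quadratic irrationals. Set
\[
Q_X=(x-\alpha_Xy)(x-\beta_Xy)=\frac1nF_{A_X},\qquad\lambda_X=\alpha_X-\beta_X=\frac{\sqrt{t^2-4}}n.
\]
By Lemma \ref{lem:row} (2), we have $\MM_\OO=\{\lambda_X\mid X\text{ simple}\}$.

The \emph{fan} of $X$ is the sequence $(Z_m)_{m\in\ZZ}$ defined by $Z_1=X_1$ and $Z_{m+1}Z_m=A_X$. Thus $Z_2=X_2$ and $Z_{m+2}=A_XZ_mA_X^{-1}$.

\begin{lemma}\label{lem:fan}
For every $m$, the matrices $X,Z_m,Z_{m+1},TXT^{-1}$ are consecutive in a row. We have $n(Z_m)\to\infty$ as $|m|\to\infty$. The numbers $u(Z_m)$ and $v(Z_m)$ increase with $m$, tend to $\beta_X$ as $m\to-\infty$, and tend to $\alpha_X$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The mediant of $(X,Z_m)$ is $Z_{m-1}$, and that of $(Z_m,TXT^{-1})$ is $Z_{m+1}$. Induction gives the first claim, and hence the monotonicity.

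Put $z_m=n(Z_m)$. The numbers $u(Z_m)\in z_m^{-1}\ZZ$ are distinct and bounded, so $z_m\to\infty$. Next, $u(Z_m)=v+\rho_m/n$ with $\rho_m=z_{m+1}/z_m$. Dividing the equation for $(n,z_m,z_{m+1})$ by $z_mz_{m+1}$ gives $\rho_m+\rho_m^{-1}\to t$. Since $\rho_m$ is strictly increasing, its two limits are $\mu^{-1}$ and $\mu$. Finally, $u(Z_m)\le v(Z_m)<u(Z_{m+1})$.
\end{proof}

A \emph{chain} is an infinite sequence of adjacent pairs in which each pair is obtained from the preceding one by replacing a member by the mediant.

\begin{lemma}\label{lem:chain}
Along a chain of pairs $(Y,Y')$, one of the following holds:
\begin{enumerate}
\item[(a)] $u(Y')-v(Y)\to0$;
\item[(b)] $Y$ is eventually constant, and $u(Y')\to\beta_Y$;
\item[(c)] $Y'$ is eventually constant, and $v(Y)\to\alpha_{Y'}-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one member is eventually constant, apply Lemma \ref{lem:fan} to $Y$ or to $T^{-1}Y'T$. Suppose that both are replaced infinitely often. The mediants have distinct and bounded $u$-parameters, so $n=n(Y)$ and $n'=n(Y')$ tend to infinity. Hence the lower-left entry $y$ of the mediant is at least $\max\{n,n'\}$ infinitely often. After such a step, the distance in (a) is $n'/(ny)\le1/n$ or $n/(n'y)\le1/n'$. As this distance decreases along the chain, (a) follows.
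\end{proof}

\section{Tame Quadratic Forms}\label{sec:tame}

We identify a form, up to a scalar, with the geodesic joining its roots. The pairing $\langle\,,\rangle$ is $SL(2,\mathbb R)$-invariant, and $F_{hXh^{-1}}=F_X\circ h^{-1}$. Hence tameness is a closed and $\Gamma$-invariant condition on geodesics.

For $Q=(x-\alpha y)(x-\beta y)$ with $\beta<\alpha$, let $I=[\beta,\alpha]$, and let $I'$ be the closure of its complement in $\mathbb R\cup\{\infty\}$. For $X=X(n;u,v)$ put
\begin{equation}\label{eq:fg}
f=1-n^2(\alpha-u)(v-\beta),\qquad g=1-n^2(u-\beta)(\alpha-v).
\end{equation}
We say that $Q$ \emph{covers} $X$ if $X(I')\subset I$.

\begin{lemma}\label{lem:fg}
We have $g-f=n\tr(X)(\alpha-\beta)\ge0$, and the following conditions are equivalent:
\begin{enumerate}
\item inequality \eqref{eq:tame} holds for $X$;
\item $f\ge0$ or $g\le0$;
\item $X(I')\subset I$ or $X(I)\subset I'$.
\end{enumerate}
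Moreover, $Q$ covers $X$ if and only if $\beta<u\le v<\alpha$ and $g\le0$.
\end{lemma}

\begin{proof}
Expanding gives the formula for $g-f$, and also $f+g=-n\langle Q,F_X\rangle$. So (1) says that $|f+g|\ge g-f$, which is (2).

Now choose coordinates in which $Q$ is a multiple of $xy$, and write $X=\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]$. Then (1) says that $ps\le0$. This holds exactly when, up to an overall sign, $r>0>q$ and either $p\le0\le s$ or $s\le0\le p$. These two sign patterns say that $X$ maps $[0,\infty]$ into $[-\infty,0]$, or the reverse. This is (3).

Finally, $X(I')\subset I$ forces $\beta<u<\alpha$. In that case $X(I')=[X\alpha,X\beta]$, and this interval contains $v$ in its interior. For $\beta<u\le v<\alpha$, the inequalities $X\alpha\ge\beta$ and $X\beta\le\alpha$ say that $f\le0$ and $g\le0$.
\end{proof}

Define
\[
\MM_\Gamma(Q)=\sup_{h\in\Gamma}\frac{\sqrt D}{|Q(he)|}.
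\]
This is the supremum of the Euclidean diameters of the $\Gamma$-translates of the geodesic of $Q$. The next lemma compares it with the ordinary Markov constant.

\begin{lemma}\label{lem:level}
If $Q$ is tame, then $\sqrt D\le w|Q(\xx)|$ for every primitive $\xx\notin\pm\Gamma e$. Consequently,
\[
\MM_\Gamma(Q)\le\MM(Q)\le\max\{\MM_\Gamma(Q),w\}.
\]
Moreover, $w_i\le n_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:group} (3), we have $F_X(\xx)\le0$ for a conjugate $X$ of some $X_i$ with $k_i\ge2$. Change coordinates by $SL(2,\ZZ)$ so that $\xx=e$. If $k_i=2$, then $F_X=w_iy^2$, and \eqref{eq:tame} reads $w_i|Q(e)|\ge\sqrt D$.

If $k_i\ge3$, then $X^{-1}=X(c;u,v)$ with $c=-F_X(e)\ge c_i$. The roots $\beta<\alpha$ of $Q$ lie where $F_X\ge0$, that is, where $c^2(z-u)(v-z)\ge1$. Hence $u<\beta<\alpha<v$, and $f<0$ for the matrix $X^{-1}$. Inequality \eqref{eq:tame} is the same for $X$ and $X^{-1}$, so Lemma \ref{lem:fg} gives $c^2(\beta-u)(v-\alpha)\ge1$. Therefore $(\beta-u)+(v-\alpha)\ge2/c$, and
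\[
\frac{\sqrt D}{|Q(e)|}=\alpha-\beta\le\frac{k_i-2}c\le w_i.
\]

It remains to prove $w_i\le n_i$. For $k_i=2$ this is clear, as $n_i$ is a coefficient of $F_{X_i}$. Let $k_i\ge3$. By \eqref{eq:X}, there are positive integers $\xi,\eta$ with $n_ic_i=k_i\xi\eta-\xi^2-\eta^2$. Choose them with $\xi\le\eta$ and $\xi+\eta$ minimal. The other root $k_i\xi-\eta$ is positive, so $\eta\le k_i\xi/2$. Hence
\[
n_ic_i=\eta(k_i\xi-\eta)-\xi^2\ge(k_i-2)\xi^2\ge k_i-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:simple}
For simple $X$, each of the geodesics $\gamma(\alpha_X,\infty)$ and $\gamma(\alpha_X,\beta_X)$ is tame and crosses none of its $\Gamma$-translates.
\end{lemma}

\begin{proof}
First let $\gamma=\gamma(u(Z),\infty)$ with $Z$ simple. Its endpoints lie in $\Gamma\infty$, and it crosses no translate by Lemma \ref{lem:group} (2). Choose coordinates in which $\gamma=\gamma(0,\infty)$, and let $Y=\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]\in\XX$. Lemma \ref{lem:group} (3) gives $r>0>q$. If $ps>0$, then $Y\gamma=\gamma(q/s,p/r)$ would cross $\gamma$. So $ps\le0$, and $\gamma$ is tame.

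Both properties pass to translates and to limits. By Lemma \ref{lem:fan}, $\gamma(u(Z_m),\infty)$ tends to $\gamma(\alpha_X,\infty)$ as $m\to\infty$. In turn, $A_X^{-m}\gamma(\alpha_X,\infty)$ tends to $\gamma(\alpha_X,\beta_X)$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $X$ be simple, and let $Q$ be tame with $\beta_X<\beta<\alpha<\alpha_X$. Then $Q$ covers no member of the fan of $X$.
\end{lemma}

\begin{proof}
For large $m$ we have $v(Z_m)>\alpha$, so $Z_m$ is not covered. If some member is covered, we can therefore choose $m$ such that $Z_m$ is covered and $Z_{m+1}$ is not. By Lemma \ref{lem:fg},
\[
A_X(I')=Z_{m+1}Z_m(I')\subset Z_{m+1}(I)\subset I'.
\]
Then $A_X^{-1}(I)\subset I$, so $I$ contains the repelling fixed point $\beta_X$. This is a contradiction.
\end{proof}

\section{Markov's Theorem for an Arbitrary Coefficient}\label{sec:general}

\subsection{The Descent}
The following proposition is the main step.

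\begin{proposition}\label{prop:descent}
Let $Q=(x-\alpha y)(x-\beta y)$ be tame, and suppose that $\MM_\Gamma(Q)=\alpha-\beta<K$. Then $Q=Q_X$ for some simple $X$.
\end{proposition}

\begin{proof}
The hypothesis says that $|Q(he)|\ge1$ for all $h\in\Gamma$. Taking $h=X^{\pm1}$ for a simple $X=X(n;u,v)$ gives
\begin{equation}\label{eq:min}
n^2|u-\alpha||u-\beta|\ge1,\qquad n^2|v-\alpha||v-\beta|\ge1.
\end{equation}

\emph{Step 1. If $[u,v]$ meets $I$, then $Q$ covers $X$.}
By \eqref{eq:min}, neither $u$ nor $v$ is an endpoint of $I$. If exactly one of them lies in $I$, then \eqref{eq:fg} and \eqref{eq:min} give $f<0<g$, contrary to tameness. So $[u,v]\subset I$ or $I\subset(u,v)$.

In both cases $1-f\ge1-g>0$, and $(1-f)(1-g)\ge1$ by \eqref{eq:min}. Thus $g>0$ would imply $f<0$, and so $g\le0$. If $I\subset(u,v)$, this gives $n^2(\beta-u)(v-\beta)>1$. Then $F_X(\beta,1)<0$, which is impossible because $\beta\in\Lambda$. Hence $[u,v]\subset I$, and $X$ is covered.

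\emph{Step 2. Both members of some adjacent pair are covered.}
Suppose that no simple matrix is covered. By Step 1, there is a chain with $I\subset(v(Y),u(Y'))$ at every stage. Case (a) of Lemma \ref{lem:chain} is then impossible. In case (b), \eqref{eq:fixed} shows that $\alpha$ and $\beta$ are at distance less than $1/n(Y)$ from $v(Y)$. In case (c), they are at distance less than $1/n(Y')$ from $u(Y')$. Both contradict \eqref{eq:min}.

So some $X=X(n;u,v)$ is covered. Since $g\le0$, either $\alpha\ge v+1/n>\beta_X$ or $\beta\le u-1/n<\alpha_X-K$. We apply Lemma \ref{lem:fan} and Step 1. In the first case, the pair $(X,Z_m)$ is covered for $m\ll0$. In the second case, the pair $(T^{-1}Z_mT,X)$ is covered for $m\gg0$.

\emph{Step 3. In some row, $X_1,X_2$ are covered and $X_0,X_3$ are not.}
Call an adjacent pair $(Y,Y')$ \emph{good} if $Y'$ and $TYT^{-1}$ are covered. If two members $X_1,X_2$ of a row are covered, then inserting their mediant makes $(X_{-1},X_1)$ adjacent, and this pair is good. So good pairs exist by Step 2.

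Let $X$ be the mediant of a good pair $(Y,Y')$. Then $X,Y',TYT^{-1},TXT^{-1}$ are consecutive in a row. If $X$ is covered, then $(Y,X)$ is good. If $TXT^{-1}$ is covered, then $(X,Y')$ is good. If neither is covered, we are done. It therefore suffices to exclude a chain of good pairs.

Every good pair satisfies
\[
v(Y)<\alpha-K<\beta<u(Y'),
\]
which excludes case (a) of Lemma \ref{lem:chain}. In case (b) we have $\beta\le\beta_Y$. Write $Y=X(n;u,v)$. As $TYT^{-1}$ is covered,
\[
n^2(u+K-\beta)(\beta-v)>n^2(u+K-\beta)(\alpha-K-v)\ge1.
\]
This means that $Q_Y(\beta,1)<0$, so $\beta>\beta_Y$, a contradiction. In case (c) we have $\alpha\ge\alpha_{Y'}$. Write $Y'=X(n;u,v)$. As $Y'$ is covered,
\[
n^2(u+K-\alpha)(\alpha-v)>n^2(u-\beta)(\alpha-v)\ge1.
\]
So $\alpha<\alpha_{Y'}$, again a contradiction.

\emph{Step 4. In this row, $Q=Q_X$ for $X=X_0$.}
Put $A=A_X$. By Step 1, the points $A^{-1}\infty=v_0$ and $A\infty=u_3$ lie outside $I$. Hence $Q(A^{\pm1}e)\ge1=Q(e)$. Write $e=e_++e_-$ with $Ae_\pm=\mu^{\pm1}e_\pm$, and put $a=Q(e_+)$ and $b=Q(e_-)$. Then
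\[
Q(A^me)=a\mu^{2m}+b\mu^{-2m}+c
\]
for a constant $c$, so $\mu^2a\ge b$ and $\mu^2b\ge a$. It follows that $a=b=0$ or $a,b>0$.

If $a,b>0$, then $\alpha_X,\beta_X\notin I$. Since $u_1$ lies in both $I$ and $(\beta_X,\alpha_X)$, we get $I\subset(\beta_X,\alpha_X)$. This contradicts Lemma \ref{lem:inner}, because $X_1$ is covered. Thus $a=b=0$, and $Q=Q_X$.
\end{proof}

\begin{proposition}\label{prop:value}
For every simple $X$, we have $\MM_\Gamma(Q_X)=\lambda_X$.
\end{proposition}

\begin{proof}
A geodesic of diameter greater than $K$ crosses its image under $T$. So $\MM_\Gamma(Q_X)\le K$ by Lemma \ref{lem:simple}. The form $F_{A_X}$ is integral with nonsquare discriminant. Hence the supremum is attained and irrational, and it is smaller than $K$.

By Proposition \ref{prop:descent}, the supremum equals $\lambda_Y$ for a simple $Y$ such that $A_Y$ has the same axis as a conjugate of $A_X$. By Lemma \ref{lem:group} (1), each of $A_X,A_Y$ is a product of generators of two different free factors, so neither is a proper power in $\Gamma$. Hence $A_Y$ is conjugate to $A_X^{\pm1}$.

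The abelianization of $\Gamma$ is the sum of three cyclic groups, one for each type. The image of $A_X$ vanishes in exactly one of them, namely the one given by the type of $X$. Thus $X$ and $Y$ have the same type. Comparing the traces of $A_X$ and $A_Y$ gives $n(X)=n(Y)$, so $\lambda_X=\lambda_Y$.
\end{proof}

\subsection{Main Theorem and Its Proof}

\begin{theorem}\label{thm:general}
The following statements hold.
\begin{enumerate}
\item For simple $X$, both $\alpha_X$ and $Q_X$ are tame, and
\[
\lambda_X\le\LL(\alpha_X)=\MM(Q_X)\le\max\{\lambda_X,w\}.
\]
\item If $Q$ is tame and $w<\MM(Q)<K$, then $\MM(Q)=\lambda_X$ for some simple $X$. If the supremum defining $\MM(Q)$ is attained, then $Q$ is $\Gamma$-equivalent to a multiple of such a $Q_X$.
\item If $\alpha$ is tame and $w<\LL(\alpha)<K$, then there is a simple $X$ such that $\LL(\alpha)=\lambda_X$ and $\alpha\in\Gamma\alpha_X\cup\Gamma\beta_X$.
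\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Lemmas \ref{lem:level} and \ref{lem:simple} with Proposition \ref{prop:value}.

(2) By Lemma \ref{lem:level}, $\MM(Q)=\MM_\Gamma(Q)$. Choose translates of the geodesic of $Q$ whose diameters tend to this number, and move them into a bounded region by powers of $T$. A subsequence converges to a tame geodesic of diameter $\MM(Q)$, none of whose translates is larger. Proposition \ref{prop:descent} applies to this limit. If the supremum is attained, then it is attained on $\Gamma e$, and the proposition applies to a translate of $Q$ itself.

(3) Put $\lambda=\LL(\alpha)$ and $P=y(x-\alpha y)$. Then $P$ has discriminant $1$, and $\liminf|P(\xx)|=1/\lambda$ as $\xx$ tends to infinity through primitive vectors. Let $\Omega$ be the set of limits of sequences $\pm P\circ h_j$ with distinct $h_j\in\Gamma$. All its members are tame.

We claim that $\MM(Q)\le\lambda$ for $Q\in\Omega$. It suffices to show that $h_j\xx\to\infty$ for every primitive $\xx$. Otherwise $h_j\xx=\mathbf y$ is constant along a subsequence. Complete $\xx$ to a basis $\xx,\xx'$ of $\ZZ^2$. Then $h_j\xx'=\mathbf y'+m_j\mathbf y$ with $\mathbf y'$ fixed and $|m_j|\to\infty$. Since $P$ is nondegenerate, $P(\mathbf y'+m\mathbf y)$ is a nonconstant polynomial in $m$. This contradicts the convergence of $\pm P\circ h_j$ and proves the claim.

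By Lemma \ref{lem:level}, the lower limit $1/\lambda$ is approached along $\Gamma e$. As in (2), we obtain a sequence $Q_j=\pm P\circ h_j$ converging to some $Q^*\in\Omega$ with $Q^*(e)=1/\lambda$. Proposition \ref{prop:descent} gives $\lambda Q^*=Q_X$ for a simple $X$, so $\lambda=\lambda_X$.

Suppose that $\alpha\notin\Gamma\alpha_X\cup\Gamma\beta_X$. With $e_\pm$ as in Step 4, write
\[
Q_j(\xi e_++\eta e_-)=a_j\xi^2+c_j\xi\eta+b_j\eta^2.
\]
Then $a_j,b_j$ are nonzero and tend to $0$, while $c_j\to1/\lambda$.

Assume that $a_j<0$ infinitely often. For these $j$, choose $m_j\to\infty$ such that $-1\le\lambda a_j\mu^{2m_j}\le-\mu^{-2}$. A subsequence of $Q_j\circ A_X^{m_j}$ converges to $a\xi^2+\xi\eta/\lambda$ with $-1/\lambda\le a<0$. This limit has the root $\beta_X$, so it differs from every term and belongs to $\Omega$. Its value at $e$ lies in $[0,1/\lambda)$, contrary to the claim. The same argument with $A_X^{-1}$ applies to $b_j$.

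Hence $a_j,b_j>0$ for large $j$, and the roots of $Q_j$ lie in $(\beta_X,\alpha_X)$. Suppose that some $Z\in\{Z_1,Z_2\}$ has positive trace. By Step 1, $Q_X$ covers $Z$, so $f<g\le0$ for $Q_X$. Then $f<0$ for $Q_j$ when $j$ is large, and tameness gives $g\le0$. Thus $Q_j$ covers $Z$, contrary to Lemma \ref{lem:inner}.

If both traces vanish, then $Z_1$ conjugates $A_X$ to its inverse and interchanges $\alpha_X$ and $\beta_X$. The forms $-Q_j\circ Z_1$ then converge to $Q^*$ and have negative outer coefficients. This case was excluded above.
\end{proof}

\section{Generalized Discrete Markov Spectra and the Mirror Rule}\label{sec:seq}

In this section $K=3+k_1+k_2+k_3$, and $(X_j)$ is the initial row of the solution $(1,1,1)$. Thus $u_j,v_j\in\ZZ$, with $v_j=u_j+k_j$ and $u_{j+1}=v_j+1$. In particular, $\Delta_j$ is a triangle of the Farey tessellation.

We use the standard coding by cutting sequences \cite{Ser}. An oriented geodesic with irrational endpoints crosses two sides of each Farey triangle that it meets. Their common vertex is the \emph{pivot}. We record $+$ if the pivot lies on the left, and $-$ otherwise. Every bi-infinite sign word with finite runs arises in this way. Let $\mathbf a$ be the sequence of run lengths and $Q$ the form of the geodesic. Then $\MM(Q)=L(\mathbf a)$ by Perron's formula \cite{CF}. The $r$-th term in the definition of $L(\mathbf a)$ is $\sqrt D/|Q(\xx_r)|$, where the primitive vector $\xx_r$ represents the pivot of the $r$-th run.

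\begin{proposition}\label{prop:coding}
A sequence is $\kk$-tame if and only if it is the sequence of a tame geodesic with irrational endpoints. All pivots of such a geodesic lie in $\Gamma\infty$.
\end{proposition}

\begin{proof}
Let $\gamma$ have irrational endpoints. We first translate \eqref{eq:tame} for one matrix $X=hX_ih^{-1}$ of trace $k>0$. Put $R=hR_i$. There are three cases.

If $\gamma$ misses $R$, then it lies behind one side of $R$, and $X$ moves that half-plane to a disjoint one. So \eqref{eq:tame} holds by Lemma \ref{lem:fg}.

If $\gamma\subset R$ and its endpoints lie in $\Lambda$, then $\gamma$ is the axis of $X$. In this case \eqref{eq:tame} fails, since $\sqrt{k^2-4}<k$.

If $\gamma$ crosses a side of $R$, we may assume that $X=X_i=X(1;u,v)$ and $\beta<u<\alpha$. When $\alpha>v$ we have $f<1-k^2\le0$, so \eqref{eq:tame} is equivalent to
\begin{equation}\label{eq:mirror}
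\alpha-v\ge\frac1{u-\beta}.
\end{equation}
When $\alpha<v$ we have $g>0$. Then \eqref{eq:tame} forces $f\ge0$, and hence $\alpha<u+1/k=X^{-1}u$. In that event $X\gamma$ crosses both $\gamma(u,\infty)$ and $\gamma(v,\infty)$. Thus \eqref{eq:tame} holds exactly when $\gamma$ crosses two consecutive sides of $R$ and satisfies \eqref{eq:mirror} once these sides are moved to $\gamma(u,\infty)$ and $\gamma(v,\infty)$.

We now read this condition from the sign word. A geodesic entering through $\gamma(u,\infty)$ reaches $\gamma(v,\infty)$ by reading $k$ plus signs, and it reaches $\gamma(u,u+1/k)$ by reading $k$ minus signs. So crossing consecutive sides means reading a constant block of length $k$.

Orient $\gamma$ in \eqref{eq:mirror} from left to right, so that this block consists of plus signs. Encode a positive irrational $[c_0;c_1,c_2,\dots]$ by the word $+^{c_0}-^{c_1}+^{c_2}\cdots$. This encoding is increasing for the lexicographic order with $-<+$, and taking reciprocals changes every sign. The word after the block encodes $\alpha-v$. The word before it, read backwards, encodes $u-\beta$. Therefore \eqref{eq:mirror} is the mirror rule. Reversing the orientation reverses the word and changes every sign, which preserves the rule.

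Next, give the label $i\bmod 3$ to the translates of $\gamma(u_i,\infty)$. By Lemma \ref{lem:row} (1), the left, right and bottom sides of $\Delta_j$ have labels $j-1$, $j$ and $j+1$. Any entry into a translate of $\Delta_1$ can be moved to an entry through the left side of some $\Delta_j$. Hence crossing such a triangle with sign $\epsilon$ adds $\epsilon$ to the label modulo $3$.

By Lemma \ref{lem:group} (2), the word of a tame geodesic therefore factors as in Definition \ref{def:seq}. The letters $\epsilon_j$ come from the translates of $\Delta_1$, and the blocks $B_j$ from the regions between them. Every pivot is a vertex of a translate of $\Delta_1$.

Conversely, take a geodesic whose word has such a factorization. Move it by $PSL(2,\ZZ)$ so that it reads $\epsilon_0$ in $\Delta_1$ and enters through the side with label $i_{-1}$. By induction in both directions, each $\epsilon_j$ is read in a translate of $\Delta_1$, and each nonempty $B_j$ is read between consecutive sides of a translate of $R_{i_j}$. The endpoints are limits of pivots, so they lie in $\Lambda$. The analysis above now gives \eqref{eq:tame} for every $X\in\XX$.
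\end{proof}

\begin{theorem}\label{thm:seq}
For $K=3+k_1+k_2+k_3$, each of the sets
\[
\{L(\mathbf a)\mid\mathbf a\text{ $\kk$-tame}\},\qquad\{\MM(Q)\mid Q\text{ tame}\},\qquad\{\LL(\alpha)\mid\alpha\text{ tame}\}
\]
meets $(0,K)$ exactly in $\MM_\kk$.
\end{theorem}

\begin{proof}
Every solution is obtained from $(1,1,1)$ by mutations \cite[Theorem 1]{GM}, so $\MM_\OO=\MM_\kk$. Lemma \ref{lem:level} gives $w\le1$, whereas all Markov and Lagrange constants are at least $\sqrt5$. By Theorem \ref{thm:general} (1), we therefore have $\LL(\alpha_X)=\MM(Q_X)=\lambda_X$ for every simple $X$. The result now follows from Theorem \ref{thm:general} (2), (3) and Proposition \ref{prop:coding}.
\end{proof}

\begin{example}
Let $\kk=(0,0,1)$, and put the nonempty blocks in brackets. The word with period ${+}[+]{-}$ obeys the mirror rule and gives $\sqrt{12}\in\MM_\kk$. The word with period ${+}[+]{-}{+}[-]{-}$ satisfies only part (1) of Definition \ref{def:seq}, and it gives $\sqrt{221}/5\notin\MM_\kk$.

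Tameness alone does not bound $L$. For any $\kk$, the mirror rule holds whenever all $\delta_j$ are $+$ and any two minus signs among the $\epsilon_j$ are separated by at least two plus signs.
\end{example}

\section{Further Values and Sharpness}\label{sec:sharp}

\subsection{Values Between Three and Four}
By \cite[Theorem 1.5]{G1}, every element of $\bigcup_\kk\MM_\kk$ in $[3,4)$ belongs to $\MM_{0,0,1}$. Theorem \ref{thm:general} gives more.

\begin{example}\label{ex:new}
The equation $(x+y)^2+z^2=4xyz$ has $\kk=(0,0,2)$ and the solution $(1,1,2)$. Here $F_{X_3}$ is $w_3$ times the square of an integral linear form and represents $2$. So $w=w_3=2<\sqrt5$, and all of $\MM_\OO$ is realized. Every third entry in $\OO$ has the form $2s^2$, for instance with $s=3,11,17$, and gives the value $\sqrt{16-8/s^2}$.

Such a value lies in $\MM_{0,0,1}$ only if $s^2=2n^2$ or $s^2(8n+3)=8n^2$ for some $n$. The $2$-adic valuation excludes both. We obtain infinitely many Lagrange constants in $(3,4)$ that belong to no $\MM_\kk$.
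\end{example}

\begin{example}\label{ex:fib}
Let $y,z$ be the Fibonacci numbers of indices $2j-1$ and $2j$, so that $y^2+yz-z^2=1$. Then $(1,y,z)$ solves \eqref{eq:GM} for $K=4$ and $\kk=(0,0,3z-2y)$. From $u_3-v_2=1/(yz)$ we get $zu_3\equiv y\pmod z$. After an integer translation,
\[
X_3=\begin{bmatrix}2z-y&3z-4y\\ z&z-y\end{bmatrix}=UV(VU)^{j-2}V^2,\qquad U=\begin{bmatrix}1&1\\0&1\end{bmatrix},\quad V=U^{\mathsf T}.
\]
Indeed, the last two expressions agree for $j=2,3$, and both satisfy the recurrence $M_{j+1}=3M_j-M_{j-1}$.

For $j\ge3$, the attracting fixed point of $X_3$ thus has partial quotients at most $2$. Hence $w<\MM(F_{X_3})\le\sqrt{12}$. For each of these infinitely many equations, all but finitely many elements of $\MM_\OO$ are therefore realized, and they accumulate at $4$.
\end{example}

\subsection{Sharpness of the Level}

\begin{proposition}\label{prop:sharp}
Suppose that $w=w_i$ for an index with $k_i=2$. Then $\MM(Q_X)\to\max\{K,w\}$ as $n(X)\to\infty$. For all integers $K,m\ge3$, this applies with $w=m$ to $\kk=(K-3,m-3,2)$ and the solution $(1,m-1,m)$.
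\end{proposition}

\begin{proof}
In a row with $X=X_0$, let $P$ be the member of type $i$ among $X_0,X_1,X_2$. We have
\[
A_XX_0=T,\qquad A_XX_1^{-1}=X_2,\qquad A_XX_2^{-1}=X_2X_1X_2^{-1}.
\]
So one of $A_XP^{\pm1}$ has trace at most $\kappa=\max\{k_1,k_2,k_3\}$ in absolute value. Choose integral coordinates in which $P$ is a translation by $\pm w$, and let $r$ be the lower-left entry of $A_X$ in these coordinates. The two traces are $t\pm wr$, where $t=\tr A_X$. Hence $|r|\le(t+\kappa)/w$. Since $F_{A_X}$ represents $r$,
\[
\MM(Q_X)\ge\frac{w\sqrt{t^2-4}}{t+\kappa}.
\]
Together with Theorem \ref{thm:general} (1) and $\lambda_X\to K$, this gives the limit.

Substitution shows that $(1,m-1,m)$ solves the stated equation. From $u_3-v_2=1/(m(m-1))$ we get $mu_3\equiv-1\pmod m$. So $r_0=u_3+1/m$ is an integer, and $F_{X_3}=m(x-r_0y)^2$. Thus $w_3=m$, and $w=m$ by Lemma \ref{lem:level}.
\end{proof}

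In this family, $\MM(Q_X)=\lambda_X$ holds for all large $n(X)$ if $m<K$, and fails for all large $n(X)$ if $m>K$. For $K=3$ and $m=4$, the entry $4$ gives the value $\sqrt6$, which is not in $\MM$ by Markov's theorem. This proves Theorem \ref{main3} (1).

\subsection{No Finite-State Characterization}
A \emph{sofic shift} is the set of label sequences of the bi-infinite paths in a finite labelled directed graph. Here the labels are positive integers. Examples are the sets of bounded sequences defined by finitely many forbidden blocks.

We return to the setting of Section \ref{sec:seq}. Let $\mathcal S$ be the set of sequences of the axes of the matrices $A_X$, with either orientation. They are periodic and $\kk$-tame, and they have $L<K$. Hence the next theorem implies Theorem \ref{main3} (2).

\begin{theorem}\label{thm:sofic}
Let $\kk\ne0$, and let $\Sigma\supset\mathcal S$ be a sofic shift. Then some $\lambda_X$ is an accumulation point of $L(\Sigma)$.
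\end{theorem}

\begin{proof}
\emph{Step 1. A splicing rule.} We use the standard minimal-rank argument for automata. Choose a graph for $\Sigma$ in which the edges leaving each vertex have distinct labels \cite[Theorem 3.3.2]{LM}. For a block $W$, let $E(W)$ be the set of terminal vertices of the paths labelled $W$, and let $W^*$ be the reversed block. Extending $W$ on either side cannot increase $|E(W)|$.

Among the nonempty blocks occurring in $\mathcal S$, choose $W$ minimizing $|E(W)|+|E(W^*)|$. Call $W$ and $W^*$ \emph{markers}. If a block $W_1V$ of $\mathcal S$ begins with a marker $W_1$, then $|E(W_1V)|=|E(W_1)|$ by minimality. So $V$ can be read from every vertex of $E(W_1)$. Consequently, a periodic sequence lies in $\Sigma$ if we can select markers in it periodically so that the block running from each selected marker through the next occurs in $\mathcal S$.

\emph{Step 2. The choice of $X$.} Choose $X$ such that the sequence of $A_X$ contains a marker. We may assume that its fan has a member of positive trace. Indeed, otherwise $\tr X>0$. By Lemma \ref{lem:fan} and \eqref{eq:fixed}, the axis of $A_{Z_m}$ tends to $\gamma(\beta_X,\beta_X+K)$ as $m\to-\infty$. This limit shares an endpoint with the axis of $A_X$, so its sequence contains a marker. We can therefore replace $X$ by $Z_m$ with $m\ll0$, whose fan contains $TXT^{-1}$.

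Put $A=A_X$, $\alpha=\alpha_X$, $\beta=\beta_X$, $Z=Z_1$ and $A'=Z^{-1}AZ$. Let $\gamma,\gamma'$ be the axes of $A,A'$. The elements $Z_1,Z_2$ generate a free product and are not both involutions, so $A'\ne A^{\pm1}$. Thus $\gamma\ne\gamma'$, and the two axes have no common endpoint.

\emph{Step 3. Two limit geodesics.} Let $\gamma_-$ run from $Z^{-1}\beta$ to $\beta$, and let $\gamma_+$ run from $\alpha$ to $Z^{-1}\alpha$. We show that both are limits of translates of axes of matrices $A_Y$ with $Y$ simple.

Take $Y=Z_{2j}$ and $X'=TXT^{-1}$, so that $A_Y=X'A^jZA^{-j}$. As $j\to\infty$, we have $\beta_Y\to\alpha$ and $\alpha_Y\to\alpha+K$. Also $X'\alpha\ne\alpha$, because $X'A=T$. Therefore
\[
A^{-j}\alpha_Y\to\beta,\qquad A^{-j}\beta_Y=Z^{-1}A^{-j}X'^{-1}\beta_Y\to Z^{-1}\beta.
\]
Letting $j\to-\infty$ gives $\gamma_+$ in the same way. Hence $\gamma_\pm$ are tame, and all blocks of their sequences occur in $\mathcal S$.

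\emph{Step 4. Splicing.} Regard geodesics as paths in the tree dual to the Farey tessellation. The path $\gamma_-$ begins along $\gamma'$ and ends along $\gamma$. Fix segments $\sigma'\subset\gamma_-\cap\gamma'$ and $\sigma\subset\gamma_-\cap\gamma$, with $\sigma'$ before $\sigma$, each containing a marker made of complete runs. For large $m$, the path $\gamma_+$ runs through $A^m\sigma$ and later through $A'^m\sigma'$, respecting their orientations.

Put $C_m=A^{-m}A'^m$. Follow $\gamma_-$ from $\sigma'$ to $\sigma$, then follow $A^{-m}\gamma_+$ from $\sigma$ to $C_m\sigma'$, and extend by the powers of $C_m$. The resulting path does not backtrack, so it is the path of the axis $\gamma_m$ of $C_m$. By Step 1, its sequence $\mathbf a_m$ lies in $\Sigma$. As $m\to\infty$, we have $\gamma_m\to\gamma_-$, and $\mathbf a_m$ contains longer and longer blocks of the sequence of $\gamma$. Thus $\liminf L(\mathbf a_m)\ge\lambda_X$.

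\emph{Step 5. For large $m$, we have $L(\mathbf a_m)<\lambda_X$.} By Proposition \ref{prop:coding}, all pivots of $\gamma_m$ lie in $\Gamma\infty$. So $L(\mathbf a_m)$ is the diameter of some $\Gamma$-translate of $\gamma_m$.

On the surface of Lemma \ref{lem:group}, the element $A=Z_2Z_1$ is represented by a simple closed curve enclosing the ends or cone points of $Z_1$ and $Z_2$. These are not both cone points of order $2$. Hence $\gamma$ projects to a separating simple closed geodesic, and $\langle Z_1,Z_2\rangle$ is the group of the side away from the cusp $\infty$. Since $C_m$ belongs to this group, $\gamma_m$ projects into that side.

For large $m$, the axis $\gamma_m$ is not a translate of $\gamma$. Indeed, those translates form a closed set, and this set does not contain $\gamma_-$, which shares exactly one endpoint with $\gamma$. So the vertical ray from the top of any translate of $\gamma_m$ meets a translate of $\gamma$ at a strictly greater height. Proposition \ref{prop:value} now gives $L(\mathbf a_m)<\lambda_X$.

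Steps 4 and 5 show that the numbers $L(\mathbf a_m)\in L(\Sigma)$ tend to $\lambda_X$ from below.
\end{proof}

\end{document}
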